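\documentclass[review]{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assum}{Assumption}[section]
\newcommand{\proof}{\noindent{\bf Proof.}~}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title{Uniformly attracting entire solutions and the echo index from a single inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ceni, Ashwin, Livi and Postlethwaite showed that a driven system which contracts a compact, convex, positively invariant set has exactly one entire solution in that set, and that this solution attracts uniformly in time. Here, we prove their theorem in two short paragraphs, without a pullback attractor or a fixed point theorem. Following a classical scheme from control theory, we obtain existence from compactness alone and read everything else from one inequality. We then give short proofs of their other three main results, on small inputs, large inputs and the density of echo index one. We also show that connectedness can replace convexity, and that their interiority hypothesis can be dropped.
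\end{abstract}
\begin{keyword}
Nonautonomous dynamical systems \sep Input-driven systems \sep Recurrent neural networks \sep Echo state property \sep Echo index.
\end{keyword}

\maketitle

\tableofcontents

\section{Introduction}

A recurrent neural network (RNN) applies a different map to its state at each time step, the map being selected by the current input. Its long-term responses are therefore trajectories of a nonautonomous system \cite{KR}, and they play the role that fixed points play for a single map.

Jaeger's \emph{echo state property} \cite{Jaeger,MJ} asks that an input determine exactly one such response. Ceni, Ashwin, Livi and Postlethwaite \cite{CALP} allowed for several, which they modelled as \emph{uniformly attracting entire solutions} (UAESs) and counted with the \emph{echo index}. Their central result \cite[Theorem 4.1]{CALP} produces a UAES inside a convex invariant region of contraction, and their other three main results rest on it.

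The proof in \cite{CALP} constructs a pullback attractor and imports its invariance from \cite[Lemma 2.20]{KR}. It then shows in turn that the fibres are points, that no other entire solution exists, and that the attraction is uniform. Ashwin and Ceni \cite{AC} use shrinking pullback sets in the same way for switching systems. Related results in reservoir computing come from the theorems of Schauder and Banach, applied in spaces of sequences \cite{GO} or functions \cite{GHO}. These also give continuous dependence on the input, which we do not consider.

In this paper, we avoid constructing the solution. Any finite number of the equations defining an entire solution can be solved, so by compactness they can all be solved. Comparing an arbitrary trajectory with the result gives one inequality, which contains both uniform attraction and uniqueness.

Neither step is new. Taking a bounded solution from a compact invariant set and then using contraction is the scheme of Demidovich and Yakubovich \cite{Yak,PPWN}. Its discrete-time form for systems on $\bR^n$, in Tran, R\"uffer and Kellett \cite{TRK}, is the closest earlier work. Ortega and Rossmannek \cite{OR} likewise combine compactness in sequence space with forgetting of the initial state. Our proof is shorter than that of \cite{CALP} and needs less than the fixed point proofs, but it is a self-contained local form of the classical scheme, and we do not claim that it is simpler than that scheme. What we add is the reduction of all four results of \cite{CALP} to it, and the removal of two hypotheses.

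Section~\ref{sec:background} collects the definitions. The results are in Section~\ref{sec:results}: (1) Theorem~\ref{thm:main} is the existence and uniqueness theorem; (2) Theorem~\ref{thm:small} treats small inputs; (3) Proposition~\ref{prop:large} treats large inputs; (4) Theorem~\ref{thm:dense} gives the density of echo index one; and (5) Proposition~\ref{prop:connected} dispenses with convexity. Section~\ref{sec:examples} contains two examples, and Section~\ref{sec:conclusions} concludes.

\section{Nonautonomous dynamics and uniform attraction}
\label{sec:background}

In this section, we recall the setting of \cite{CALP}. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the induced matrix norm.

\subsection{Driven systems and entire solutions}

Consider the system
\begin{equation}
\label{eq:system}
x[n]=G(v[n],x[n-1]),\qquad n\in\bZ,
\end{equation}
driven by an input $\bv=\{v[n]\}_{n\in\bZ}\in U^{\bZ}$.

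\begin{assum}
The sets $U\subset\bR^{N_i}$ and $X\subset\bR^{N_r}$ are compact, and $G:U\times X\to X$ is continuously differentiable. From Section~\ref{sec:small} onwards, $X$ is a product of nondegenerate compact intervals.
\end{assum}

Balls and neighbourhoods of states are taken in $X$. An \emph{entire solution} is a sequence $\bx\in X^{\bZ}$ satisfying \eqref{eq:system} for all $n$. With $\sigma$ denoting the shift on inputs, the state reached from $z$ at time $j$ after $k$ steps is
\[
\Phi(k,\sigma^j\bv,z)=G(v[j+k],\cdot)\circ\cdots\circ G(v[j+1],\cdot)\,(z).
\]
In particular, $\Phi(k,\sigma^j\bv,x[j])=x[j+k]$ for every entire solution.

\subsection{Uniform attraction and the echo index}

\begin{defn}
Let $\bx$ be an entire solution, and let $B[n]\subseteq X$ be nonempty compact sets with $G(v[n],B[n-1])\subseteq B[n]$ for all $n$. This family is \emph{uniformly attracted} to $\bx$ if
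\[
\lim_{k\to\infty}\ \sup_{j\in\bZ}\ \sup_{z\in B[j]}\bigl|\Phi(k,\sigma^j\bv,z)-x[j+k]\bigr|=0 .
\]
The solution $\bx$ is a \emph{UAES} if there is such a family in which each $B[n]$ is a neighbourhood of $x[n]$.
\end{defn}

We identify a single set with the corresponding constant family. An input has \emph{echo index} $m$ if there are $m$ UAESs, at mutual distances bounded away from zero, with the following property. For each $\eta>0$ they uniformly attract neighbourhoods which, at every time, cover $X$ up to a set of Lebesgue measure less than $\eta$. Thus the echo index is one whenever $X$ itself is uniformly attracted to an entire solution.

\section{Theoretical results}
\label{sec:results}

We use two textbook facts. First, a $C^1$ map whose derivative has norm at most $\mu$ on a convex set is $\mu$-Lipschitz there, as one sees by integrating along a segment. Second, if $Q\subset\bR^{N_r}$ is compact then so is $Q^{\bZ}$ in the product topology, by the Bolzano--Weierstrass theorem and a diagonal subsequence.

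\subsection{Existence, uniqueness and uniform attraction}

The following is \cite[Theorem 4.1]{CALP}, with the rate made explicit.

\begin{thm}
\label{thm:main}
Let $0<\mu<1$, and let $Q\subseteq X$ be nonempty, compact and convex. Suppose that
\begin{equation}
\label{eq:hyp}
G(U\times Q)\subseteq Q\qquad\text{and}\qquad \|D_xG\|\le\mu\ \text{ on }U\times Q .
\end{equation}
Then every input $\bv\in U^{\bZ}$ has exactly one entire solution $\bx$ in $Q$, and $Q$ is uniformly attracted to $\bx$ at rate $\mu$. If $\bx$ lies in the interior of $Q$, then it is a UAES.
\end{thm}

\proof
For each $n$, equation \eqref{eq:system} defines a closed subset of the compact space $Q^{\bZ}$. Any finitely many of these equations have a common solution: hold the sequence at a point of $Q$ before the earliest of them, and iterate from then on. Hence they all have a common solution $\bx\in Q^{\bZ}$.

Each $G(u,\cdot)$ is a $\mu$-Lipschitz map of $Q$ into itself. Therefore, for all $j\in\bZ$, $k\ge0$ and $z\in Q$,
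\begin{equation}
\label{eq:key}
\bigl|\Phi(k,\sigma^j\bv,z)-x[j+k]\bigr|\le\mu^k|z-x[j]|\le\mu^k\diam Q .
\end{equation}
So $Q$ is uniformly attracted to $\bx$, which is a UAES if $Q$ is a neighbourhood of each $x[n]$. If $\by$ is any entire solution in $Q$, then \eqref{eq:key} with $j=n-k$ and $z=y[j]$ gives $|y[n]-x[n]|\le\mu^k\diam Q$ for every $k$, so $\by=\bx$.
\qed

\begin{remark}
No invariance lemma is needed, because the object supplied by compactness is already a solution. One could instead apply Banach's theorem to the map $\bx\mapsto\{G(v[n],x[n-1])\}_{n\in\bZ}$ in the supremum metric, which is comparably short if that theorem is quoted. For a constant input, however, Theorem~\ref{thm:main} is itself a case of Banach's theorem, so the quotation carries the work. The proof above needs no operator on sequences, no Cauchy estimate and no summation of a series.
\end{remark}

Contraction entered only through \eqref{eq:key}. This gives a more flexible statement, which is a local, single-input version of criteria in \cite{TRK,OR}.

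\begin{corol}
\label{cor:diam}
Fix $\bv$, and let $Q\subseteq X$ be nonempty and compact, with $G(v[n],Q)\subseteq Q$ for all $n$. Suppose that
\[
d_k:=\sup_{j\in\bZ}\diam\Phi(k,\sigma^j\bv,Q)\longrightarrow0\qquad\text{as }k\to\infty .
\]
Then $Q$ contains exactly one entire solution and is uniformly attracted to it. If $Q=X$, the echo index is one.
\end{corol}

\proof
Both points on the left of \eqref{eq:key} lie in $\Phi(k,\sigma^j\bv,Q)$. The preceding proof therefore applies with $d_k$ in place of $\mu^k\diam Q$.
\qed

\subsection{Persistence of stable points under small inputs}
\label{sec:small}

Let $u_0\in U$ and $F=G(u_0,\cdot)$. A fixed point $x^*$ of $F$ is a \emph{uniformly attracting stable point}, with constants $0<M<1$ and $\delta>0$, if
\begin{equation}
\label{eq:uasp}
|F(z)-x^*|\le M|z-x^*|\qquad\text{for all }z\in X\text{ with }|z-x^*|<\delta .
\end{equation}
The next result is \cite[Theorem 4.3]{CALP}. The proof given there tacitly takes $x^*$ off the boundary of the box $X$. We do the same, and treat boundary points in Remark~\ref{rem:norm}.

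\begin{thm}
\label{thm:small}
Let $x^*$ be such a point and let $0<\varepsilon<1-M$. There are $\delta_\varepsilon\in(0,\delta)$ and $r_\varepsilon>0$ with the following property. For every input with values in $V=\{u\in U:|u-u_0|\le r_\varepsilon\}$, the closed ball $Q$ of radius $\delta_\varepsilon$ about $x^*$ is uniformly attracted to exactly one entire solution. This solution is a UAES, and the rate of attraction is $M+\varepsilon$.
\end{thm}

\proof
Put $z=x^*+te$ in \eqref{eq:uasp}, for any vector $e$, divide by $t$ and let $t\downarrow0$. This gives $\|D_xG(u_0,x^*)\|\le M$. By continuity, choose $\delta_\varepsilon<\delta$ and $r_\varepsilon$ so that $\|D_xG\|\le M+\varepsilon$ on $V\times Q$. By uniform continuity, decrease $r_\varepsilon$ until $|G(u,z)-F(z)|<(1-M)\delta_\varepsilon$ on $V\times Q$. Together with \eqref{eq:uasp}, this shows that $G$ maps $V\times Q$ into the interior of $Q$.

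Theorem~\ref{thm:main}, with $V$ in place of $U$, now gives an entire solution $\bx$ in $Q$ that attracts $Q$ at rate $M+\varepsilon$. By \eqref{eq:system} it lies in the interior of $Q$, so it is a UAES. If $Q$ is also uniformly attracted to $\by$, then $\Phi(k,\sigma^{n-k}\bv,x^*)$ tends to both $x[n]$ and $y[n]$ as $k\to\infty$, so $\by=\bx$.
\qed

\begin{remark}
\label{rem:norm}
The proof of Theorem~\ref{thm:main} is valid in any norm. Suppose only that $A=DF(x^*)$ has spectral radius less than some $\nu<1$. In the standard adapted norm $|y|_*=\sum_{k\ge0}\nu^{-k}|A^ky|$, the matrix $A$ has norm at most $\nu$. Hence \eqref{eq:uasp} and the derivative bound at $x^*$ hold in this norm for any $M\in(\nu,1)$ and small $\delta$, and the rest of the proof is unchanged. This covers all stable hyperbolic fixed points, as anticipated in \cite{CALP}; see \cite{Pot} for the general theory.

It also covers a point satisfying \eqref{eq:uasp} on the boundary of $X$. Iterating \eqref{eq:uasp} and differentiating gives $|A^ke|\le M^k|e|$ for all directions $e$ pointing into $X$. These span $\bR^{N_r}$, so the spectral radius of $A$ is at most $M$, and every rate greater than $M$ is obtained.
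\end{remark}

\subsection{Echo index one for RNNs with large inputs}

We now take $X=[-L,L]^{N_r}$ and the leaky RNN
\begin{equation}
\label{eq:rnn}
G(u,x)=(1-\alpha)x+\alpha\,\phi\bigl(W_{in}u+g(x)\bigr),\qquad g(x)=W_rx+W_{fb}\psi(x).
\end{equation}
Here $0<\alpha\le1$, the readout $\psi$ is $C^1$, and $\phi\in C^1(\bR,(-L,L))$ acts componentwise. We assume that $0\le\phi'\le\phi'(0)$ and, except in part (i) below, that $\phi'(\xi)\to0$ as $|\xi|\to\infty$. The proof in \cite{CALP} uses this decay too; it follows from the hypotheses there when the unique maximum of $\phi'$ is understood as unimodality.

The map \eqref{eq:rnn} sends $X$ into $(-L,L)^{N_r}$, so all entire solutions avoid the boundary of the cube. For a bounded input, $U$ is any compact set containing its values. Write $w_j$ for the $j$th row of $W_{in}$, and set
\[
P(\epsilon,R)=\{u\in\bR^{N_i}:\ |u|\ge R\ \text{ and }\ |w_j\cdot u|\ge\epsilon|w_j||u|\ \text{ for all }j\}.
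\]

\begin{prop}
\label{prop:large}
Let $0<\mu<1$ and $\kappa=1-\alpha+\alpha\mu$.
\begin{itemize}
\item[(i)] If $\phi'(0)\|Dg\|\le\mu$ on $X$, then $\|D_xG\|\le\kappa$ on $\bR^{N_i}\times X$.
\item[(ii)] If every $w_j$ is nonzero, then for each $\epsilon>0$ there is $R>0$ such that $\|D_xG\|\le\kappa$ on $P(\epsilon,R)\times X$.
\end{itemize}
In either case, every bounded input with values in the indicated set has a unique entire solution. This solution uniformly attracts $X$, and the echo index is one.
\end{prop}

\proof
With $\xi_j=w_j\cdot u+g_j(x)$, we have $D_xG=(1-\alpha)I+\alpha\diag[\phi'(\xi_j)]\,Dg(x)$. Hence
\[
\|D_xG(u,x)\|\le1-\alpha+\alpha\,\|Dg(x)\|\max_j\phi'(\xi_j),
\]
which gives (i). On $P(\epsilon,R)\times X$ we have $|\xi_j|\ge\epsilon R|w_j|-\max_X|g_j|$. So $\max_j\phi'(\xi_j)\to0$ uniformly as $R\to\infty$, while $\|Dg\|$ is bounded on $X$. This gives (ii). Finally, apply Theorem~\ref{thm:main} with $Q=X$ and $U$ the closure of the set of input values.
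\qed

\begin{remark}
This is \cite[Proposition 4.6]{CALP}, with the constant $\kappa$ that the proof there yields. The statement there has $\mu$, which agrees with $\kappa$ when $\alpha=1$. For $\alpha<1$ the change is needed, since $g=0$ gives $\|D_xG\|=1-\alpha$.
\end{remark}

\subsection{Density of inputs with echo index one}

Equip the bounded inputs with the metric $d_{\rm prod}(\bu,\bv)=\sum_{n\in\bZ}2^{-|n|}|u[n]-v[n]|$. Corollary~\ref{cor:diam} gives \cite[Theorem 4.7]{CALP} without any gluing of past and future solutions.

\begin{thm}
\label{thm:dense}
If every $w_j$ is nonzero, then the bounded inputs for which \eqref{eq:rnn} has echo index one are dense among all bounded inputs.
\end{thm}

\proof
Choose a vector lying in none of the hyperplanes $w_j^\perp$. By Proposition~\ref{prop:large}(ii), a large multiple $c$ of it makes $G(c,\cdot)$ a $\kappa$-Lipschitz map of $X$, with $0<\kappa<1$. Given a bounded $\bu$ and an integer $K\ge0$, put $v[n]=u[n]$ for $|n|\le K$ and $v[n]=c$ otherwise. Let $\Lambda\ge1$ be a common Lipschitz constant on $X$ for the maps $G(u[n],\cdot)$ with $|n|\le K$. Among any $k$ consecutive steps, all but at most $2K+1$ use the map $G(c,\cdot)$. Thus, for $Q=X$,
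\[
d_k\le(\Lambda/\kappa)^{2K+1}\kappa^k\diam X\longrightarrow0,
\]
and $\bv$ has echo index one by Corollary~\ref{cor:diam}. Moreover $d_{\rm prod}(\bu,\bv)\le2^{1-K}\sup_n|u[n]-c|$, which tends to zero as $K\to\infty$.
\qed

\subsection{Regions of contraction that are not convex}

Since existence did not use contraction, the argument extends easily to other sets. The chains below are borrowed from Edelstein's work on a single locally contracting map \cite{Ede}.

\begin{prop}
\label{prop:connected}
Let $Q\subseteq X$ be any nonempty compact set satisfying \eqref{eq:hyp} with $\mu<1$, and let $\bv\in U^{\bZ}$. Then $Q$ contains an entire solution, and every entire solution in $Q$ is a UAES, whether or not it lies in the interior of $Q$. If $Q$ is connected, this solution is unique and uniformly attracts $Q$.
\end{prop}

\proof
Existence is the first paragraph of the proof of Theorem~\ref{thm:main}. Fix $\nu\in(\mu,1)$. By uniform continuity, there is $\epsilon>0$ such that $\|D_xG(u,z)\|\le\nu$ for all $u\in U$ and all $z\in X$ within distance $\epsilon$ of $Q$. Let $q\in Q$ and $z\in X$ with $|z-q|\le\epsilon$. The segment joining them lies in $X$, so $|G(u,z)-G(u,q)|\le\nu|z-q|$. Since $G(u,q)\in Q$, we may iterate to obtain
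\begin{equation}
\label{eq:local}
\bigl|\Phi(k,\sigma^j\bv,z)-\Phi(k,\sigma^j\bv,q)\bigr|\le\nu^k\epsilon .
\end{equation}
Taking $q=x[j]$ shows that the closed $\epsilon$-balls about any entire solution $\bx$ in $Q$ form a positively invariant family that is uniformly attracted to $\bx$. So $\bx$ is a UAES.

Now cover $Q$ by finitely many relatively open subsets of diameter at most $\epsilon$, say $N$ of them. If $Q$ is connected, any two of its points are linked by a chain of distinct members of this cover in which consecutive members meet. They are therefore joined within $Q$ by at most $N$ steps of length at most $\epsilon$. By \eqref{eq:local}, $d_k\le N\nu^k\epsilon$, and Corollary~\ref{cor:diam} applies.
\qed

\section{Examples}
\label{sec:examples}

\subsection{An example where both steps are needed}

Let $U=\{0,1\}$, $X=Q=[0,1]$ and $G(u,x)=(u+x)/2$. Then
\[
\Phi(k,\sigma^{-k}\bv,0)=\sum_{i=0}^{k-1}2^{-i-1}v[-i],
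\]
and Theorem~\ref{thm:main} says that these sums converge to $x[0]$. The theorem thus implies that every binary expansion defines a real number, so any proof must appeal to compactness or completeness. Both inequalities in \eqref{eq:key} are equalities when $\bv=0$ and $z=1$, so that estimate cannot be improved.

\subsection{An example with a disconnected region of contraction}

Let $X=[-1,1]$ and $G(u,x)=\tanh(2x)$, and let $p$ be the positive fixed point. Strict concavity on $(0,1]$ shows that the slope at $\pm p$ lies in $(0,1)$. Hence $Q=\{-p,p\}$ satisfies \eqref{eq:hyp}, yet it contains two entire solutions. Both are UAESs by Proposition~\ref{prop:connected}, and uniqueness there can fail without connectedness.

\section{Conclusions}
\label{sec:conclusions}

The existence and uniqueness theorem of \cite{CALP} follows from one use of compactness and the inequality \eqref{eq:key}. Keeping these two steps apart also shortens the results on small inputs, large inputs and density, and it shows that a connected region of contraction suffices. With several disjoint regions, the argument gives a UAES in each. To determine the echo index in that case one must also control the set of states attracted to none of them, which contraction inside the regions does not do.

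\end{document}
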